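\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[hmargin=3.2cm,vmargin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\newcommand{\ct}{\mathsf{ct}}
\newcommand{\rt}{\mathsf{rt}}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\sym}{\mathbb S}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\MM}{\overline{\mathcal M}}
\newcommand{\V}{\mathbb V}
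\newcommand{\RH}{{R\hspace{-0.5pt}H}}

\title[Dehn twists and tautological rings in genus two]{Dehn twists and the
tautological ring of pointed genus two curves of compact type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{tautological ring, Gorenstein property, moduli of curves, mapping class group}
\subjclass[2020]{14H10, 14C17, 14D07, 57K20}

\begin{document}

\begin{abstract}
We give a short proof of Petersen's theorem that the tautological cohomology of
$\M_{2,n}^\ct$ has symmetric Betti numbers exactly when $n\leq 7$, so that the
tautological ring is not Gorenstein for $n\geq 8$. The Betti numbers in the
complementary degrees $8$ and $2n-6$ differ by $14\binom n8$. The original proof
rests on the decomposition theorem, the automorphic computation of the cohomology
of local systems on $\A_2$, and the nonvanishing of central $L$-values. We replace
these by the long exact sequence of a pair and a calculation in the mapping class
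group, which ends by counting the zeros of a binary form.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{tautological rings} $R^\bullet(\MM_{g,n})$ form the smallest system of
unital subalgebras of the rational Chow rings of the moduli spaces of stable curves
that is closed under pushforward by gluing and forgetful maps \citep{FP}. On an open
substack $U$, restriction gives a ring $R^\bullet(U)$, and the cycle class map gives
its image $\RH^\bullet(U)\subset H^\bullet(U)$. Two open substacks will concern us.
The space $\M_{g,n}^\ct$ of curves of \emph{compact type} is defined by asking that
every node be separating. Inside it lies the space $\M_{g,n}^\rt$ of curves with
\emph{rational tails}, those having a smooth component of genus $g$.

The ring $R^\bullet(\M_{g,n}^\ct)$ is one-dimensional in degree $2g-3+n$ and zero in
higher degrees \citep{GV,FP}. The conjectures of Faber and Pandharipande
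\citep{Faber,Pand} predicted that it is \emph{Gorenstein}, or has Poincar\'e duality:
multiplication into this degree should be a perfect pairing. There were parallel
predictions for $\M_{g,n}^\rt$ and $\MM_{g,n}$. \citet{Tav1,Tav2} confirmed them for
$\M_{1,n}^\ct$ and $\M_{2,n}^\rt$, and \citet{PT} found the first counterexample, on
$\MM_{2,n}$.

\citet[Theorem 3.6]{Pet16} then proved that the Betti numbers of
$\RH^\bullet(\M_{2,n}^\ct)$ are symmetric if and only if $n\leq7$, and hence that
$R^\bullet(\M_{2,n}^\ct)$ is not Gorenstein for any $n\geq 8$. \citet{CLS} have since
extended the failure of duality to all $g\geq2$ with $2g+n\geq12$, and geometric
sources of the failure are studied by \citet{ten}. As far as we know, Petersen's has
remained the only proof of the genus two theorem. It has three deep inputs: the
decomposition theorem for mixed Hodge modules; the cohomology of all symplectic local
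systems on $\A_2\cong\M_2^\ct$, obtained from the theory of automorphic
representations \citep{Pet15}; and the nonvanishing of a Gysin map, which is reduced
through the Baily--Borel boundary to a theorem on central values of $L$-functions.

In this note we prove the whole theorem without these inputs. Theorem \ref{main} also
measures the asymmetry:
\[
\dim \RH^{2n-6}(\M_{2,n}^\ct)-\dim \RH^{8}(\M_{2,n}^\ct)=14\binom n8 .
\]

We count tautological classes with the long exact sequence of the pair
$(\M_{2,n}^\ct,\M_{2,n}^\rt)$. Relations between boundary classes are residues of odd
classes on $\M_{2,n}^\rt$, and Sections \ref{fibers} and \ref{counting} reduce the
count to one question about the genus two mapping class group. Can a crossed
homomorphism with values in the symplectic representation $\V_{d,d}$, with $d$ even,
be nonzero on a separating Dehn twist?

Section \ref{twists} shows that this is possible only for $d=2$. A relation between
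Dehn twists turns such a crossed homomorphism into a nonzero binary form of degree
$2d+2$ with three zeros of order at least $d$, and so $3d\leq 2d+2$. The first
representation excluded by this inequality is $\V_{4,4}$, which needs eight marked
points to appear.

\subsection{Conventions}
Moduli spaces are stacks over $\C$, cohomology has rational coefficients, and
$\RH^\bullet$ is graded by cohomological degree. We omit Tate twists. The word
\emph{weight} on its own refers to mixed Hodge theory. Representations of algebraic
groups are algebraic and defined over $\Q$.

\subsection{Attribution}
The plan of fibering over $\M_2^\ct$, the role of $\V_{d,d}$, and the idea of finding
contributions with two different centers of symmetry come from \citet{PT} and
\citet{Pet16}. Lemmas \ref{branching}--\ref{genusone} are known, and Lemma \ref{slice}
is an easy case of the Clemens--Schmid sequence \citep{Clemens}; we include proofs.
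The link between the Gysin map and the first cohomology of the mapping class group is
used, in the opposite direction, by \citet{Watanabe}. The crossed homomorphism for
$d=2$ is the first order term of the Jones representation, studied by
\citet{Kasahara}. What is new is the direct proof of Theorem \ref{residues} for
$d\geq4$, and the observation that no further cohomology of local systems on $\M_2$ or
$\A_2$ is needed. We do not reprove the other results of \citet{Pet16}, such as the
computation of all of $H^\bullet(\M_{2,n}^\ct)$ or the applications to $\MM_{2,n}$.

\section{Local systems and the fibers of the forgetful map}\label{fibers}

Write $X=\M_{2,n}^\ct$, $U=\M_{2,n}^\rt$ and $\Delta=X\setminus U$. The forgetful map
$f\colon X\to\M_2^\ct$ is projective. It is smooth over $\M_2$, whose preimage is $U$,
and it maps $\Delta$ to the divisor $T=[(\M_{1,1}\times\M_{1,1})/\sym_2]$.

\subsection{Symplectic representations}
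Let $C$ be a smooth curve of genus two and $\Gamma=\pi_1(\M_2)$ its mapping class
group. Put $V=H^1(C)\cong H_1(C)$ and $G=\Sp(V)$. Let $\tau\in\Gamma$ be the Dehn
twist about a nontrivial separating simple closed curve. It acts trivially on $V$. The
curve gives a splitting $V=\langle a_1,b_1\rangle\oplus\langle a_2,b_2\rangle$, where
$a_1,b_1,a_2,b_2$ is a symplectic basis, and the stabilizer of the unordered splitting
is
\[ N=(\SL_2\times\SL_2)\rtimes\sym_2\subset G. \]
The centralizer of $\tau$ maps onto $N(\Z)=\pi_1(T)$. Since $G(\Z)$ and $N(\Z)$ are
Zariski dense in $G$ and $N$, they have the same invariants and the same
subrepresentations as these reductive groups.

Let $\V_{l,m}$ be the irreducible representation of $G$ with highest weight $(l,m)$.
We call $l+m$ its \emph{size}; it is the least $j$ with
$\V_{l,m}\subset V^{\otimes j}$.

\begin{lem}\label{branching}
The space $\V_{l,m}^N$ is one-dimensional if $l=m$ is even, and zero otherwise.
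\end{lem}

\begin{proof}
The five-dimensional representation $\V_{1,1}\subset\wedge^2V$ makes $G$ a double cover
of $\SO_5$, and $N$ is the stabilizer of the pair $\pm\nu$, where
$\nu=a_1\wedge b_1-a_2\wedge b_2$. Over $\C$, then, $G/N$ is the affine quadric through
$\nu$ modulo $\pm1$. Its coordinate ring is the sum over even $d$ of the spherical
harmonics of degree $d$, which form the representation $\V_{d,d}$. Now apply Frobenius
reciprocity.
\end{proof}

\subsection{Smooth fibers}
The fiber $F$ of $f$ over $[C]$ is the compactified configuration space $C[n]$. We use
two published results.
\begin{itemize}
\item For any smooth projective curve $C$, the ring $H^\bullet(C[n])$ is generated over
its subring $H^\bullet(C^n)$ by the classes of the boundary divisors \citep{FM}.
\item The ring $R^\bullet(\M_{2,n}^\rt)$ is Gorenstein with socle in degree $n$
\citep{Tav2}.
\end{itemize}

\begin{lem}\label{smooth}
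\begin{enumerate}[\normalfont(i)]
\item The monodromy action on $H^q(F)$ comes from a representation of $G$. The element
$-1$ acts by $(-1)^q$, and every constituent has size at most $\min(q,2n-q)$.
\item The multiplicity of $\V_{4,4}$ in $H^8(F)$ is $14\binom n8$.
\item Restriction gives an isomorphism $\RH^q(U)\to H^q(F)^G$.
\end{enumerate}
\end{lem}

\begin{proof}
The ring $H^\bullet(F)$ is generated by $n$ copies of $V$ in degree one and by invariant
divisor classes. Together with Poincar\'e duality this gives (i). It also shows that the
constituents of size $8$ in $H^8(F)$ all lie in the $\binom n8$ K\"unneth summands
$V^{\otimes8}$ of $H^8(C^n)$. The multiplicity of $\V_{4,4}$ in $V^{\otimes 8}$ is the
number of standard tableaux of shape $(4,4)$, which is $14$.

By the first fundamental theorem of invariant theory, $H^\bullet(C^n)^G$ is generated by
the diagonals and the canonical classes of the factors. These classes and the boundary
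divisors are restrictions of tautological classes, so the map in (iii) is onto. In
particular $R^\bullet(U)\to H^{2\bullet}(F)$ is nonzero on the socle. Every nonzero ideal
of a Gorenstein ring contains the socle, so this map is injective, and (iii) follows.
\end{proof}

\begin{lem}\label{genusone}
Let $F'$ be a fiber of $\M_{1,m+1}^\ct\to\M_{1,1}$. For even $j$, the group
$H^j(\M_{1,m+1}^\ct)$ is tautological and injects into $H^j(F')$. For odd $j$, it
restricts to zero on $F'$, and it has weights $>j$ unless $11\leq j\leq 2m-9$.
\end{lem}

\begin{proof}
If $F'$ lies over the elliptic curve $E$, then $E[m+1]\cong E\times F'$. So, as in the
previous proof, the local system $H^q(F')$ is a sum of symmetric powers $\V_l$ of
$H^1(E)$ with $l\equiv q \pmod 2$ and $l\leq\min(q,2m-q)$, and its invariants are
restrictions of tautological classes. The group $H^p(\M_{1,1},\V_l)$ vanishes if $p>1$ or
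$l$ is odd. The Leray spectral sequence therefore identifies $H^j(\M_{1,m+1}^\ct)$ with
$H^j(F')^{\SL_2}$ for even $j$, and with $H^1(\M_{1,1},H^{j-1}(F'))$ for odd $j$. By the
Eichler--Shimura isomorphism \citep{Zucker}, $H^1(\M_{1,1},\V_l)$ has weights $>l+1$
unless the space of cusp forms $S_{l+2}(\SL_2(\Z))$ is nonzero. That requires $l\geq10$,
and hence $10\leq j-1\leq 2m-10$.
\end{proof}

\subsection{Singular fibers}
The normalization of $\Delta$ is
\[
\widetilde\Delta=\Big[\Big(\coprod_{I\subset\{1,\dots,n\}}
\M^\ct_{1,|I|+1}\times\M^\ct_{1,n-|I|+1}\Big)\Big/\sym_2\Big],
\]
which is smooth and projective over $T$. Let $D$ be a small disk in a smooth algebraic
curve that maps to $\M_2^\ct$ and crosses $T$ transversally at the center $0\in D$. Let
$X_D$ be the pullback of $X$ to $D$, and let $F_0$ and $\widetilde F_0$ be the fibers of
$\Delta$ and $\widetilde\Delta$ over $0$. We take $[C]$ in $D^*=D\setminus\{0\}$, with
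$\tau$ the generator of $\pi_1(D^*)$.

Near a point of $\Delta$ the map $f$ has the form
$(x_1,\dots,x_{n+1},w)\mapsto(x_1\cdots x_j,w)$, where $w$ denotes coordinates along $T$.
Thus $X_D$ is a complex manifold of dimension $n+1$ which retracts onto $F_0$, and these
slices vary in a topologically locally trivial way along $T$. The groups in the next
lemma are therefore $\pi_1(T)$-modules, and the maps are equivariant. We write
$H^q_{F_0}(X_D)=H^q(X_D,X_{D^*})$. By Poincar\'e duality this group is dual to
$H^{2n+2-q}(X_D)=H^{2n+2-q}(F_0)$.

\begin{lem}\label{slice}
\begin{enumerate}[\normalfont(i)]
\item There is an exact sequence
\[
0\to H^{q-2}(F)\xrightarrow{\ \alpha\ }H^q_{F_0}(X_D)\xrightarrow{\ \beta\ }
H^q(X_D)\xrightarrow{\ r\ }H^q(F)\to0,
\]
in which $\alpha$ is the connecting homomorphism restricted to the subspace
$H^{q-2}(F)=H^1(D^*,H^{q-2}(F))$ of $H^{q-1}(X_{D^*})$.
\item The image $B^q$ of $\beta$ is dual to $B^{2n+2-q}$.
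\item The pushforward $H^{q-2}(\widetilde F_0)\to H^q_{F_0}(X_D)$ is onto. Its source and
target are representations of $N$ on which $-1$ acts by $(-1)^q$.
\end{enumerate}
\end{lem}

\begin{proof}
The generators of $H^\bullet(F)$ extend to $X_D$. This is clear for the divisors, and it
holds for the copies of $V$ because the vanishing cycle on $C$ is null-homologous. So $r$
is onto. Let $\theta$ generate $H^1(D^*)$. Choosing a section of $r$, we get from the
Leray--Hirsch theorem
\[ H^{q-1}(X_{D^*})=H^{q-1}(F)\oplus H^{q-2}(F)\,\theta . \]
The connecting homomorphism kills the first summand, which comes from $X_D$. It sends
$\theta$ to the class of a fiber, so on the second summand it is the transpose of $r$ up
to sign, and is injective. The long exact sequence of $(X_D,X_{D^*})$ now gives (i). Part
(ii) holds because the maps $\beta$ in degrees $q$ and $2n+2-q$ are transposes of each
other up to sign.

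By (i), $H^\bullet(F_0)$ is the sum of $B^\bullet$ and a subring generated by divisor
classes and by copies of $H^1$ of a curve of compact type. The subring is pure. So is
$B^q$, since the source of $\beta$ has weights $\geq q$ and its target has weights
$\leq q$. Hence $H^q(F_0)$ is pure of weight $q$. The kernel of
$H^q(F_0)\to H^q(\widetilde F_0)$ is the part of weight $<q$
\citep[Proposition 8.2.5]{Hodge3}, so it vanishes. Dualizing gives the surjectivity in
(iii). The last assertion holds for $\widetilde F_0$ by the description of
$H^\bullet(F')$ in the proof of Lemma \ref{genusone}, and it passes to quotients.
\end{proof}

\section{Counting tautological classes}\label{counting}

\subsection{Boundary relations as residues}
Let $W$ be a representation of $G$. A \emph{cocycle}, or crossed homomorphism, is a map
$c\colon\Gamma\to W$ with $c(gg')=c(g)+g\,c(g')$. Define the space of \emph{residues}
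\[ \Res W=\{\,c(\tau) : c\colon\Gamma\to W\text{ a cocycle}\,\}. \]
If $g$ commutes with $\tau$, then $c(g\tau)=c(\tau g)$ gives $g\,c(\tau)=c(\tau)$. Hence
$\Res W\subset W^N$. Clearly $\Res$ commutes with direct sums.

\begin{prop}\label{count}
Let $k$ be even, with $k\leq22$ or $k\geq 2n-14$. Then
\[
\dim\RH^k(X)=\dim H^k(F)^G+\dim (B^k)^N+\dim\big(H^{k-2}(F)^N/\Res H^{k-2}(F)\big).
\]
\end{prop}

\begin{proof}
Consider the exact sequence of mixed Hodge structures
\[
H^{k-1}(U)\xrightarrow{\ \partial\ }H^k_\Delta(X)\xrightarrow{\ \iota\ }H^k(X)\to H^k(U)
\]
and the restriction to the slice, $\rho\colon H^k_\Delta(X)\to H^k_{F_0}(X_D)^N$.

\smallskip
\emph{Step 1: $\rho$ is onto, $\ker\rho$ has weights $>k$, and
$H^k_\Delta(X)=\Pi\oplus\ker\rho$ with $\Pi$ pure of weight $k$ and $\iota(\Pi)$
tautological.}
By the K\"unneth formula, $H^{k-2}(\widetilde\Delta)=H_{\rm ev}\oplus H_{\rm odd}$, where
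the summands come from products of two even classes and of two odd classes. By Lemma
\ref{genusone}, $H_{\rm ev}$ is tautological and $H_{\rm odd}$ is the kernel of
restriction to $\widetilde F_0$. Moreover $H_{\rm odd}$ has weights $>k-2$ unless
$22\leq k-2\leq 2n-18$, which we have excluded.

The pushforward $\xi\colon H^{\bullet-2}(\widetilde\Delta)\to H^\bullet_\Delta(X)$ raises
weights by two. It is compatible with the Leray spectral sequences over $T$, and on
$E_2^{p,q}$ it is the map
\[ H^p\big(T,H^{q-2}(\widetilde F_0)\big)\to H^p\big(T,H^q_{F_0}(X_D)\big). \]
This map is onto, by Lemma \ref{slice}(iii) and the reductivity of $N$. Both sides vanish
for $p>2$. They also vanish for odd $q$, since the central element $-1\in N(\Z)$ then
acts by $-1$. So both spectral sequences degenerate, and the edge map $\rho$ is onto.
Furthermore $\xi$ is surjective on each step of the Leray filtration, so $\xi$ is onto and
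$\ker\rho=\xi(H_{\rm odd})$. Take $\Pi=\xi(H_{\rm ev})$.

\smallskip
\emph{Step 2: the kernel of $\RH^k(X)\to\RH^k(U)$ is isomorphic to
$\coker(\rho\partial)$.}
The kernel of $H^k(X)\to H^k(U)$ is $\iota(\Pi)\oplus\iota(\ker\rho)$, the sum being
direct because the summands have no weight in common. The first summand is tautological.
Conversely a tautological class in the kernel lies in $W_kH^k(X)$, and hence in the first
summand. Finally,
$\iota(\Pi)\cong H^k_\Delta(X)/(\im\partial+\ker\rho)\cong\coker(\rho\partial)$.

\smallskip
\emph{Step 3: the image of $\rho\partial$ is $\alpha(\Res H^{k-2}(F))$.}
The Leray spectral sequence of the smooth projective map $U\to\M_2$ degenerates
\citep{Deligne68}, and $H^{k-1}(F)^G=0$ because $k-1$ is odd. So there is a natural
surjection $H^{k-1}(U)\to H^1(\Gamma,H^{k-2}(F))$. If a class $\eta$ maps to $[c]$, then
by naturality its restriction to $X_{D^*}$ is the element $c(\tau)$ of
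$H^1(D^*,H^{k-2}(F))=H^{k-2}(F)$. Connecting homomorphisms commute with restriction, so
$\rho\partial(\eta)=\alpha(c(\tau))$.

\smallskip
The map $\RH^k(X)\to\RH^k(U)$ is onto by definition, and its target gives the first term
of the formula by Lemma \ref{smooth}(iii). Its kernel gives the other two terms, by Steps
2 and 3 and Lemma \ref{slice}(i).
\end{proof}

\begin{rem}\label{preview}
It remains to find $W^N/\Res W$ for irreducible $W$. By Lemma \ref{branching} only
$W=\V_{d,d}$ with $d$ even can contribute. Theorem \ref{residues} will show that this
quotient is zero for $d=2$ and one-dimensional for every other even $d$. Its proof is
group-theoretic and independent of this section, so we first draw the conclusion.
\end{rem}

\subsection{The failure of duality}

\begin{thm}\label{main}
The Betti numbers of $\RH^\bullet(\M_{2,n}^\ct)$ are symmetric if and only if $n\leq7$.
For every $n$ the top nonzero degree is $2n+2$, and
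\[ \dim \RH^{2n-6}(\M_{2,n}^\ct)-\dim \RH^{8}(\M_{2,n}^\ct)=14\binom n8 . \]
For $n\geq8$, neither $\RH^\bullet(\M_{2,n}^\ct)$ nor $R^\bullet(\M_{2,n}^\ct)$ has
Poincar\'e duality.
\end{thm}

\begin{proof}
Let $e_q$ be the total multiplicity in $H^q(F)$ of the representations $\V_{d,d}$ with
$d\geq4$ even. For $k$ as in Proposition \ref{count}, Remark \ref{preview} gives
\[
\dim\RH^k(X)=\Big(\dim H^k(F)^G+\dim H^{k-2}(F)^G+\dim(B^k)^N\Big)+e_{k-2}.
\]
The expression in parentheses is unchanged by $k\mapsto 2n+2-k$, by Poincar\'e duality on
$F$ and Lemma \ref{slice}(ii). Duality on $F$ also gives $e_{2n-k}=e_k$. If $k\leq16$ is
even, then both $k$ and $2n+2-k$ are in the range of the proposition, and we obtain
\begin{equation}\label{difference}
\dim\RH^{2n+2-k}(X)-\dim\RH^k(X)=e_k-e_{k-2}.
\end{equation}

By Lemma \ref{smooth}, $e_q=0$ unless $8\leq q\leq 2n-8$, and $e_8=14\binom n8$. Taking
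$k\leq0$ in \eqref{difference} shows that $\RH^{2n+2}(X)\cong\Q$ and that there is nothing
in higher degrees. Taking $k=8$ gives the stated formula, and so the asymmetry for
$n\geq8$. If $n\leq7$, then every $e_q$ vanishes and $2n+2\leq16$, so \eqref{difference}
gives symmetry in all degrees.

Suppose finally that $R^\bullet(X)$ has Poincar\'e duality. The cycle class map is nonzero
on its socle $R^{n+1}(X)$, and is therefore injective. Then
$\RH^{2\bullet}(X)\cong R^\bullet(X)$ has symmetric Betti numbers, and $n\leq7$.
\end{proof}

\section{The vanishing of residues}\label{twists}

\subsection{A relation between Dehn twists}
Let $\gamma_1,\dots,\gamma_5$ be the standard chain of simple closed curves on $C$:
consecutive curves meet once, and the others are disjoint. Let $t_i$ be the Dehn twist
about $\gamma_i$. We choose the chain so that the separating curve of $\tau$ bounds a
neighborhood of $\gamma_1\cup\gamma_2$. The chain relations
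\citep[Proposition 4.12]{Primer} read $(t_1t_2)^6=\tau$ and $(t_1t_2t_3)^4=t_5^2$.

Put $h=(t_1t_2)^3$. It commutes with $t_1$ and $t_5$. The usual factorizations of the full
twists on three and four strands are $h=t_1^2\cdot t_2t_1^2t_2$ and
$(t_1t_2t_3)^4=h\cdot t_3t_2t_1^2t_2t_3$. Together they give
$(t_1t_2t_3)^4=t_1^{-2}(ht_3)^2$, so that
\begin{equation}\label{relation}
h^2=\tau,\qquad (ht_3)^2=t_1^2t_5^2 .
\end{equation}

The curves $\gamma_1,\gamma_3,\gamma_5$ are disjoint, so $A=\langle t_1,t_3,t_5\rangle$ is
abelian. They exhibit $C$ as the double of a pair of pants. By doubling symmetries of the
pants we see that every permutation of these three curves is induced by an element of
$\Gamma$, and any such element normalizes $A$.

\subsection{A polynomial model for $\V_{d,d}$}
Take $a_1,b_1,a_2,b_2$ to be the classes of $\gamma_1,\gamma_2,\gamma_5,\gamma_4$. We fix
orientations and the sign of the intersection form so that $[\gamma_3]=a_1+a_2$,
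$\langle a_i,b_i\rangle=1$, and the twist about $\gamma$ acts by
$w\mapsto w-\langle\gamma,w\rangle\gamma$. Let $L$ be the plane spanned by $a_1$ and
$a_2$, and let $\Gamma_L\subset\Gamma$ be its stabilizer. This subgroup contains $A$, $h$,
and all elements permuting $\gamma_1,\gamma_3,\gamma_5$.

The Lagrangian planes in $V$ form a quadric in $\mathbf P(\V_{1,1})$, and $\V_{d,d}$ is
the space of forms of degree $d$ on this quadric. The planes transverse to $L$ are
parametrized by symmetric matrices
$Z=\left(\begin{smallmatrix}x&z\\z&y\end{smallmatrix}\right)$, through
\begin{equation}\label{plucker}
Z\longmapsto(b_1+xa_1+za_2)\wedge(b_2+za_1+ya_2).
\end{equation}
The coordinates of this vector are $1,x,y,z$ and $xy-z^2$. Thus $\V_{d,d}$ is identified
with the subspace of $\Q[x,y,z]$ spanned by the products of $d$ factors taken from these
five polynomials.

An element of $\Gamma_L$ acts on the planes by $Z\mapsto MZM^t+S$, where $M\in\GL_2(\Z)$
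is its action on $L$ and $S$ is an integral symmetric matrix. We call the element
\emph{linear} if $S=0$. The map \eqref{plucker} is equivariant up to the factor
$\det M=\pm1$, so for even $d$ the inclusion $\V_{d,d}\subset\Q[x,y,z]$ is
$\Gamma_L$-equivariant. On a polynomial $P$ we have
\begin{align*}
t_1P&=P(x+1,y,z), & t_3P&=P(x+1,y+1,z+1),\\
t_5P&=P(x,y+1,z), & hP&=P(x,y,-z).
\end{align*}
In particular $h$ is linear, and $A\cong\Z^3$ is the group of all integral translations.
The coordinate $z$ is a multiple of the pairing with $\nu$, so $z^d$ spans $\V_{d,d}^N$
for even $d$.

\subsection{A lemma on binary forms}
We give $L$ the coordinates $(u,v)\mapsto ua_1+va_2$.

\begin{lem}\label{forms}
Let $p(u,v)$ be a form of degree $2d+2$ on $L$, invariant under all linear maps that
permute the three pairs $\pm a_1$, $\pm a_2$, $\pm(a_1+a_2)$. Suppose that
\[ p(u,v)-p(-u,v)=\kappa\,(uv)^{d+1}\quad\text{with }\kappa\neq0. \]
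Then $d\leq2$.
\end{lem}

\begin{proof}
Invariance under $a_1\mapsto-a_1$, $a_2\mapsto a_1+a_2$ says that $p(-u,v)=p(u+v,v)$.
Therefore $p(u,1)-p(u+1,1)=\kappa u^{d+1}$, and $p(u,1)$ has degree exactly $d+2$. So $p$
is nonzero and divisible by $v^d$. By symmetry it is also divisible by $u^d$ and
$(u-v)^d$. Hence $3d\leq2d+2$.
\end{proof}

\subsection{Completion of the proof}

\begin{thm}\label{residues}
Let $d\geq0$ be even. Then $\Res\V_{d,d}\neq0$ if and only if $d=2$.
\end{thm}

\begin{proof}
\emph{The case $d\geq4$.} Suppose that $c\colon\Gamma\to\V_{d,d}$ is a cocycle with
$c(\tau)=z^d$. The difference operator on polynomials in one variable is surjective, so
$H^1(A,\Q[x,y,z])=0$ by the K\"unneth formula. Hence there is a polynomial $P$ such that
the cocycle
\[ c'\colon\Gamma_L\to\Q[x,y,z],\qquad c'(g)=c(g)-(gP-P), \]
vanishes on $A$. If $tg=gt'$ with $t,t'\in A$, then the cocycle rule gives
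$t\,c'(g)=c'(g)$. It follows that $c'(g)$ is constant whenever $g$ normalizes $A$. It also
follows that $c'(h)$ is fixed by $t_1$ and $t_5$, so that $c'(h)=\phi(z)$ depends on $z$
alone. We have $c'(ht_3)=\phi(z)$ and $c'(\tau)=z^d$, so applying $c'$ to the two
relations \eqref{relation} gives
\[ \phi(z)+\phi(-z)=z^d,\qquad \phi(z)+\phi(1-z)=0. \]
Thus $\phi(z)-\phi(z+1)=z^d$, and $\phi$ has a leading term $\kappa z^{d+1}$ with
$\kappa\neq0$.

For a polynomial $Q(x,y,z)$, let $Q^\flat(u,v)$ be the homogeneous part of degree $2d+2$
of $Q(u^2,v^2,uv)$. The map $Q\mapsto Q^\flat$ commutes with linear elements of
$\Gamma_L$. It kills $\V_{d,d}$, because the substitution sends $xy-z^2$ to zero and the
remaining products to polynomials of degree at most $2d$. Put $p=P^\flat$. Applying
$\flat$ to the definition of $c'$, we find
\[ p-gp=c'(g)^\flat\qquad\text{for all linear }g\in\Gamma_L. \]
For $g=h$ this reads $p(u,v)-p(-u,v)=\kappa(uv)^{d+1}$. Each permutation of
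$\gamma_1,\gamma_3,\gamma_5$ is induced by some $g$ normalizing $A$, which we can make
linear by multiplying it by an element of $A$. Then $c'(g)$ is constant, so $gp=p$. A
linear map of $L$ permuting $\pm a_1,\pm a_2,\pm(a_1+a_2)$ is determined up to sign by the
permutation, and $p$ has even degree. So Lemma \ref{forms} applies, and contradicts
$d\geq4$.

\smallskip
\emph{The case $d=0$.} A cocycle is now a homomorphism $\Gamma\to\Q$. It takes the same
value on all the $t_i$, since they are conjugate. The relations \eqref{relation} give
$14\,c(t_1)=4\,c(t_1)$ and $c(\tau)=12\,c(t_1)=0$.

\smallskip
\emph{The case $d=2$.} \citet[Section 10]{Jones} constructed by explicit matrices a
representation $J_s\colon\Gamma\to\GL_5(\Z[s^{\pm1}])$. We need two properties, recorded
in \citet[Section 2.3 and Lemma 2.1]{Kasahara}. First, $J_{-1}$ is isomorphic over $\Q$ to
$\V_{1,1}$ twisted by the character $t_i\mapsto-1$. Second,
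\[ J_s(\tau)=s^6I+(s^{15}+1)K(s), \]
where $K(s)$ is a matrix of Laurent polynomials with a single nonzero row. By the Leibniz
rule,
\[ c(g)=\Big(\frac{\mathrm d}{\mathrm ds}J_s(g)\Big)\Big|_{s=-1}J_{-1}(g)^{-1} \]
is a cocycle with values in $\End(\V_{1,1})=\V_{0,0}\oplus\V_{2,0}\oplus\V_{2,2}$. Its
residue $c(\tau)=-6I+15K(-1)$ is nonzero, as $K(-1)$ has rank at most one. We have just
seen that $\Res\V_{0,0}=0$, and $\Res\V_{2,0}=0$ by Lemma \ref{branching}. Hence
$\Res\V_{2,2}\neq0$.
\end{proof}

\begin{rem}
In the Gysin sequence $H^1(\M_2,W)\to H^0(T,W)\to H^2(\M_2^\ct,W)$, the first map is
$[c]\mapsto c(\tau)$. Theorem \ref{residues} therefore says that the Gysin map for
$W=\V_{2a,2a}$ is nonzero exactly when $a\neq1$. This recovers
\citet[Theorem 5.1]{Pet16} for all $a$.
\end{rem}

\begin{rem}
The choice of $\Gamma_L$ and of the degree $2d+2$ was suggested by Petersen's proof, in
which the Siegel parabolic subgroup leads to periods of cusp forms of weight $2d+4$. The
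conditions in Lemma \ref{forms} take the place of the relations between those periods.
The bound in the lemma is attained for $d=2$ by $p=(uv(u-v))^2$.
\end{rem}

\end{document}
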